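# HECKE OPERATORS FOR DIVISION ALGEBRAS AND JACOBIANS OF SPECTRAL CURVES

Claude

*Autonomous unpublished manuscript*

A central division algebra $L$ of degree $n$ over a non-archimedean local field $F$ is determined by its Hasse invariant, an element of order $n$ in $\mathbb Q/\mathbb Z$. Much of harmonic analysis on $L^\times$ does not see this invariant. The conjugacy classes are labelled by a set of polynomials that depends only on $n$. By the Jacquet–Langlands correspondence [DKV] [Ba], the convolution of classes also depends only on $n$.

D. Kazhdan [Kaz] has conjectured that this persists for the pair $L^\times\subset L_E^\times$, where $E$ is a quadratic étale $F$-algebra and $L_E=L\otimes_F E$. The double cosets are again labelled by polynomials, so they form a space $X$ independent of $L$. His first conjecture says that the convolution of measures on $X$ is independent of $L$. His second concerns the Hecke operators for $L$-bundles on $\mathbb P^1$ framed along $\operatorname{Spec}E$. Each of these is the convolution with a measure on $X$, and the conjecture is that these measures are independent of $L$.

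The first conjecture is proved in [Kaz] for split $E$, where it follows from the Jacquet–Langlands correspondence, and for $n=1,2,3,4,6$, where the only algebras are $L$ and its opposite. For a field $E$, the first case left open is $n=5$.

In this paper we prove both conjectures for all $n$ (Theorems 3.2.1 and 3.2.2). The proofs are local and use no representation theory. They work in every characteristic, including characteristic 2, which is excluded in [Kaz]. We also show that representations related by the Jacquet–Langlands correspondence have the same spherical function on $X$ (Theorem 3.2.3).

The difficulty is that there is no evident map between two such algebras along which one could compare products. We make the comparison on Jacobians. A polynomial $A(t)$ with coefficients in $L$ gives a spectral curve, of genus $g$ say, and a rational point of its Picard variety in degree $g-1$. The Brauer obstruction of this point is the class of $L$. Multiplication by an odd integer, centred at half the canonical class, multiplies the obstruction by that integer. So a curve which occurs for one algebra occurs for all of them, and the corresponding sets of points are translates of each other. It follows that the distribution of the spectral curve is independent of $L$ (Theorem 3.2.4). Both conjectures reduce to this fact, because a polynomial over $L$ factors uniquely according to a coprime factorization of its reduced norm.

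Section 1 contains the algebraic preliminaries and Section 2 the geometry of spectral curves. In Section 3 we recall the Hecke operators and state the theorems, which are proved in Section 4. The Appendix collects the facts about volume forms that we use.

Besides [Kaz], two lines of work are close to this paper. The description of matrix polynomials by line bundles is due to Beauville [Be] and Beauville–Narasimhan–Ramanan [BNR]. The comparison of $p$-adic volumes fibre by fibre, through the Brauer obstruction on Picard varieties, is an idea of Groechenig–Wyss–Ziegler [GWZ], developed further in [COW]. It was used there for mirror symmetry and for the independence of enumerative invariants of the degree. Hecke operators on $\mathbb P^1$ framed at two points are studied for split groups in [BK].

## § 1. Division algebras and their double cosets.

**(1.1) Notation and measures.** Let $F$ be a non-archimedean local field with $q$ residue classes, separable closure $F_s$ and algebraic closure $\bar F$. Fix $n\ge 2$. The letters $L,L'$ always denote central division $F$-algebras of degree $n$. An object is *independent of $L$* if it is the same for all of them. Varieties are written in boldface and their sets of $F$-points in italics.

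The algebra $L$ is the twist of the matrix algebra $M_n$ by a $PGL_n$-torsor $T_L$. Let $[L]$ be the image of $T_L$ under the injective map
$$H^1(F,PGL_n)\to \operatorname{Br}F\simeq\mathbb Q/\mathbb Z .$$
It has order $n$. We write $\operatorname{Nrd}$ for the reduced norm on $L\otimes R$, for any commutative $F$-algebra $R$.

The product of the differentials of the matrix entries is invariant under conjugation. It therefore twists to a volume form $\omega_L$ on $L$, and we put $dx=|\omega_L|$. The square of the value of $\omega_L$ on a basis $(e_i)$ is $\pm\det(\operatorname{Trd}e_ie_j)$. The discriminant of the maximal order $\mathcal O_L$ has valuation $n(n-1)$ [Re, § 14], so $\operatorname{vol}(\mathcal O_L)=q^{-n(n-1)/2}$.

Divide $\operatorname{Nrd}^{-n}\omega_L$ by the form $ds/s$ on the centre. This gives an invariant form $\omega_K$ on $\mathbf K=\mathbf{Aut}(L)$, the twist of the corresponding form on $PGL_n$. The group $K=L^\times/F^\times$ is compact. The subgroup $F^\times\mathcal O_L^\times$ has index $n$ in $L^\times$, and the residue field of $L$ has $q^n$ elements. Hence
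$$\operatorname{vol}(K)=v_n:=n\,q^{-n(n-1)/2}\,\frac{1-q^{-n}}{1-q^{-1}}, \tag{1.1.1}$$
which is independent of $L$.

**(1.2) Polynomials over $L$.** The variable $t$ commutes with $L$. Let $\mathcal P_k\simeq L^k$ be the set of monic polynomials of degree $k$ in $L[t]$, with the product measure. The reduced norm maps $\mathcal P_k$ to the affine space of monic polynomials of degree $kn$ over $F$. For $x\in L$ put $\chi_x=\operatorname{Nrd}(t-x)$.

**(1.2.1) Lemma.** *The map $\operatorname{Nrd}:\mathcal P_k\to F^{kn}$ is proper. As a morphism of varieties, it is smooth at every point whose image is a separable polynomial.*

*Proof:* Multiplication by a nonzero $u\in L[t]$ is an injective endomorphism of the free $F[t]$-module $L[t]$, with determinant $(\operatorname{Nrd}u)^n$. So on polynomials of degree $\le k$, the reduced norm is a homogeneous map of degree $n$ without nontrivial zeros. Compactness of the unit sphere gives $\|\operatorname{Nrd}u\|\ge\varepsilon\|u\|^n$, and properness follows.

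For smoothness we work over $\bar F$. The differential at $u$ is $\dot u\mapsto \operatorname{tr}(\operatorname{adj}(u)\dot u)$. If $\det u$ has simple roots $t_j$, then $\operatorname{adj}u(t_j)\ne0$ for all $j$. So there is a matrix polynomial $\dot u$ for which this trace takes prescribed values at the $t_j$. Replacing $\dot u$ by its remainder modulo $M_n[t]\,u$ does not change these values and makes $\deg\dot u<k$. Thus the differential is surjective. ∎

Part (a) of the next lemma belongs to Ore's theory of factorization [Or].

**(1.2.2) Lemma.** *Let $k\geq 1$.*

*(a) Let $U\in\mathcal P_{k+1}$ and $\operatorname{Nrd}U=PQ$, where $P,Q\in F[t]$ are coprime and monic, of degrees $kn$ and $n$. There is a unique pair $(u,y)\in\mathcal P_k\times L$ such that $U=u\cdot(t-y)$ and $\chi_y=Q$.*

*(b) The Jacobian of the map $(u,y)\mapsto u\cdot(t-y)$ is the resultant $\pm\operatorname{Res}(\operatorname{Nrd}u,\chi_y)$.*

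*Proof:* (a) Put $R=L[t]$. For monic $h$, the characteristic polynomial of $t$ on the $F$-space $R/Rh$ is $(\operatorname{Nrd}h)^n$. Since $t$ is central, the splitting of $R/RU$ into its $P$-primary and $Q$-primary parts is a splitting of $R$-modules. So $R/RU$ has exactly one quotient on which $t$ has characteristic polynomial $Q^n$. This quotient has dimension 1 over $L$. Every nonzero left ideal of $R$ has a unique monic generator, so the quotient is $R/R(t-y)$ for a unique $y$.

(b) The differential is $(\dot u,\dot y)\mapsto \dot u\,(t-y)-u\dot y$. Take as coordinates on the target the quotient and the remainder of right division by $t-y$. This change of coordinates is unipotent. The differential becomes block triangular, and its diagonal blocks are the identity and $\dot y\mapsto-\sum u_i\dot y\,y^i$, where $u=\sum u_it^i$. Over $\bar F$, make $y$ triangular with eigenvalues $y_j$. The second block then has determinant $\pm\prod_j\det u(y_j)$. ∎

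**(1.3) Double cosets.** Let $m=t^2-m_1t+m_0\in F[t]$ be any monic quadratic polynomial. Let $E=F[t]/(m)$, let $\tau$ be the class of $t$, and put $\bar\tau=m_1-\tau$. Put
$$G=L_E^\times/F^\times,\qquad Y=G/K .$$
For a nonzero $z=z_0+z_1\tau\in L_E$ with $z_i\in L$, define
$$\operatorname{inv}(z)=[\operatorname{Nrd}(z_0+z_1t)]\in\mathbb P(F[t]_{\le n})=\mathbb P^n(F).$$
Thus $\operatorname{inv}(1)=1$ and $\operatorname{inv}(\tau-x)=\chi_x$. Let $\Xi$ be the set of monic polynomials of degree $n$ that are powers of an irreducible polynomial, and put
$$X=\{1\}\cup\{P\in\Xi:\ P\text{ is prime to }m\}\subset\mathbb P^n(F).$$
The following is contained in [Kaz] when $E$ is étale and $\operatorname{char}F\neq2$.

**(1.3.1) Proposition.** *(a) The map $\chi:L\to\Xi$ is a proper surjection whose fibres are the conjugacy classes.*

*(b) The map $\operatorname{inv}$ induces a homeomorphism $K\backslash G/K\to X$.*

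*Proof:* (a) The ring $F[x]$ is a field, so $\chi_x$ is a power of the minimal polynomial of $x$. Every field extension of degree dividing $n$ embeds in $L$. Now apply the Skolem–Noether theorem and (1.2.1).

(b) A nonzero element of $L_E$ lies in $L^\times$ or in $(\tau-x)L^\times$ for a unique $x$. By (a), the map $\operatorname{inv}$ is a continuous bijection from the compact space $K\backslash(L_E\setminus 0)/L^\times$ to $\{1\}\cup\Xi$. It is therefore a homeomorphism. Since $(\tau-x)(\bar\tau-x)=m(x)$, the element $\tau-x$ is invertible exactly when $\chi_x$ is prime to $m$. ∎

A change of basis of $E$, or multiplication by an element of $E^\times$, acts on $\operatorname{inv}$ by a linear substitution in binary forms, and this substitution is independent of $L$. So the identification of the double coset spaces for different $L$ is canonical. It agrees with that of [Kaz], where the basis is $1,\tau^{-1}$.

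The formula $(\tau-x)^{-1}=(\bar\tau-x)m(x)^{-1}$ shows that inversion acts on $X$ by $P(t)\mapsto[P(m_1-t)]$, again independently of $L$. It also shows that the anti-automorphism $z\mapsto\bar z^{-1}$ fixes every double coset.

Let $\mathcal M$ be the space of compactly supported Radon measures on $X$. Identifying these with $K$-bi-invariant measures on $G$, we get a convolution product $*_L$ on $\mathcal M$. By the last remark it is commutative. Its unit is $\delta_1$. For $P,Q\neq 1$ we have
$$(\delta_P*_L\delta_Q)(\psi)=\iint\psi\bigl(\operatorname{inv}((\tau-x)(\tau-y))\bigr)\,d\nu_P(x)\,d\nu_Q(y), \tag{1.3.2}$$
where $\nu_P$ is the invariant probability measure on the class $\chi^{-1}(P)$.

## § 2. Spectral curves.

**(2.1) Matrix polynomials.** Fix $d\ge1$. Let $\mathbf V$ be the affine space of $n\times n$ matrices of polynomials of degree $\le d$. Let $\mathbf B$ be the affine space of polynomials
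$$f(t,w)=w^n+b_1(t)w^{n-1}+\dots+b_n(t),\qquad \deg b_i\le di .$$
For $A\in\mathbf V$ put $f_A=\det(w-A(t))\in\mathbf B$.

The equation $f=0$ defines a projective curve $C_f$ in the total space of $\mathcal O_{\mathbb P^1}(d)$. The projection $\pi:C_f\to\mathbb P^1$ is finite and flat of degree $n$. Since $\pi_*\mathcal O=\bigoplus_{i=0}^{n-1}\mathcal O(-di)$, the curve is geometrically connected, and its arithmetic genus $g$ does not depend on $f$.

The polynomials $f$, with arbitrary constant leading coefficient, form a very ample linear system on the total space. So by Bertini's theorem the open set $\mathbf B^\circ$ on which $C_f$ is smooth is nonempty, in every characteristic. Let $\mathbf V^\circ$ be its preimage in $\mathbf V$.

Let $\mathbf J\to\mathbf B^\circ$ be the relative Picard scheme in degree $g-1$. It is smooth, and its fibre $\mathbf J_f$ is a torsor under the Jacobian of $C_f$ [BLR, Ch. 9]. Let $\mathbf J^\circ\subset\mathbf J$ be the open set of line bundles without cohomology. Its complement in $\mathbf J_f$ is the theta divisor $\Theta_f$. For $g\ge1$ this is the image of $\operatorname{Sym}^{g-1}C_f$, so it is geometrically irreducible. For $g=0$ it is empty.

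The next statement is due to Beauville [Be] over $\mathbb C$. We include the proof because we need it in families and in all characteristics.

**(2.1.1) Proposition.** *There is a morphism $\mathbf V^\circ\to\mathbf J^\circ$ over $\mathbf B^\circ$ which is a torsor for the conjugation action of $PGL_n$.*

*Proof:* Let $S$ be a scheme over $\mathbf B^\circ$, with family of curves $C_S$, and let $A$ be an $S$-point of $\mathbf V^\circ$ over it. Let $w$ act on $\mathcal O(-1)^n$ by $A$. By the Cayley–Hamilton theorem, this makes $\mathcal O(-1)^n$ the direct image of a sheaf $\mathcal N_A$ on $C_S$. This sheaf is flat over $S$ and torsion free of rank 1 on the geometric fibres, so it is invertible. It has no cohomology on the fibres, so it defines an $S$-point of $\mathbf J^\circ$.

Conversely, an $S$-point of $\mathbf J^\circ$ is represented, étale locally on $S$, by a line bundle $\mathcal N$. The bundle $\pi_*\mathcal N$ has rank $n$ and no cohomology on the fibres. Hence $\pi_*\mathcal N=W\boxtimes\mathcal O(-1)$, where $W$ is the direct image of $\mathcal N\otimes\pi^*\mathcal O(1)$ on $S$. Locally on $\mathbb P^1_S$ the bundle $\mathcal N$ is trivial, so multiplication by $w$ has characteristic polynomial $f$.

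A basis of $W$ therefore gives a matrix $A$ with $\mathcal N_A\simeq\mathcal N$, and locally every such $A$ arises in this way. Two bases give the same $A$ exactly when they differ by an automorphism of $\mathcal N$, that is, by a scalar. So the pullback of $\mathbf V^\circ$ to $S$ is the projective frame bundle of $W$. ∎

**(2.2) The Brauer obstruction.** Let $f\in B^\circ$. An $F$-point $\xi$ of the Picard scheme of $C_f$ is represented by a line bundle $\mathcal N$ over $F_s$ that is isomorphic to its Galois conjugates. A choice of such isomorphisms fails to be a descent datum by a 2-cocycle with values in $F_s^\times$. Its class is denoted by $\operatorname{ob}(\xi)\in\operatorname{Br}F$. The map $\operatorname{ob}$ is a homomorphism, and its kernel is the group of line bundles defined over $F$ [BLR, § 8.1].

Twisting $\mathbf V$ by $T_L$ gives an affine space $\mathbf V_L$ with
$$V_L=L[t]_{\le d},\qquad f_A=\operatorname{Nrd}(w-A(t)).$$
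By (2.1.1) we get a $\mathbf K$-torsor $\mathbf V_L^\circ\to\mathbf J^\circ$. Its base does not depend on $L$.

**(2.2.1) Proposition.** *The image of $V_L^\circ\to J^\circ$ is the set of points $\xi$ with $\operatorname{ob}(\xi)=[L]$.*

*Proof:* The fibre of $\mathbf V_L^\circ$ over $\xi$ has an $F$-point exactly when the $PGL_n$-torsor $\mathbf V^\circ_\xi$ is isomorphic to $T_L$. This torsor consists of the projective frames of $W=H^0(\mathcal N\otimes\pi^*\mathcal O(1))$. The isomorphisms between $\mathcal N$ and its conjugates induce semilinear operators on $W$, and these lift the cocycle of the torsor to $GL_n$. They fail to be multiplicative by the 2-cocycle that defines $\operatorname{ob}(\xi)$. So the torsor has Brauer class $\operatorname{ob}(\xi)$, and this class determines it. ∎

**(2.3) The volume form on the fibres.** Let $\omega_V$ be the product of the forms $\omega_L$ over the $d+1$ coefficients of $A$, and fix a constant volume form $\omega_B$ on $\mathbf B$. The quotient $\omega_J=\omega_V/\omega_K$ is a nowhere vanishing form on $\mathbf J^\circ$. Both $\omega_V$ and $\omega_K$ are twists of their split versions, so $\omega_J$ is the form obtained from $M_n$. In particular it is independent of $L$. For $f\in B^\circ$, let $\omega_f=\omega_J/\omega_B$ be the induced form on $\mathbf J_f\setminus\Theta_f$.

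**(2.3.1) Proposition.** *The form $\omega_f$ extends to a translation invariant form on $\mathbf J_f$.*

*Proof:* Over $\bar F$, the ratio of $\omega_f$ to a nonzero invariant form is an invertible function on $\mathbf J_f\setminus\Theta_f$. By (A.3) it is constant. ∎

## § 3. Hecke operators. Main theorems.

**(3.1) Hecke measures.** We recall the construction of [Kaz]. Let $M\subset\mathbb P^1_F$ be an effective divisor of degree 2, with ring of functions $E$. An *$L$-bundle* is a locally free right $L\otimes\mathcal O$-module of rank 1 on $\mathbb P^1$. Let $\mathrm{Bun}$ be the stack of $L$-bundles $\mathcal E$ with a framing $\mathcal E|_M\simeq L_E$. After $L$ is split, these become framed vector bundles of rank $n$.

Let $\mathbf Y_j\subset\mathrm{Bun}$ be the open substack where $\mathcal E$ is geometrically isomorphic to $L\otimes\mathcal O(j)$. Every $F$-point of $\mathrm{Bun}$ lies in some $\mathbf Y_j$. Indeed, the subbundle of maximal slope is stable under $L$, so its rank is divisible by $n^2$.

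The stack $\mathbf Y_0$ is a homogeneous variety whose set of $F$-points is $Y=G/K$. Let $y_0$ be its base point. Fix a trivialization of $\mathcal O(1)|_M$, and use tensor product with $\mathcal O(j)$ to identify $\mathbf Y_j$ with $\mathbf Y_0$. The stabilizer acts on the tangent space at $y_0$ with determinant 1, so $\mathbf Y_0$ has an invariant volume form $\omega_Y$. We use it to identify half-densities on $Y$ with functions.

Let $D\subset\mathbb P^1\setminus M$ be a divisor that is finite étale over $F$. The Hecke correspondence classifies inclusions $\mathcal E_-\subset\mathcal E_+$ of framed $L$-bundles whose quotient is a locally free $\mathcal O_D$-module of rank $n$. After splitting, this is a modification of length 1 at each point of $D$. The two projections $p_\pm$ to $\mathrm{Bun}$ are smooth and proper, with geometric fibres $(\mathbb P^{n-1})^{\deg D}$.

Write $\mathcal K$ for canonical bundles, and let $\ell_D$ be the norm of the line bundle $\mathcal K_{\mathbb P^1}|_D$. At each point of $D$, the relative tangent spaces of $p_+$ and $p_-$ are dual up to a twist by $\mathcal K_{\mathbb P^1}$. This gives an isomorphism
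$$p_+^*\mathcal K_{\mathrm{Bun}}\simeq p_-^*\mathcal K_{\mathrm{Bun}}\otimes\mathcal K_{p_-}^{\otimes2}\otimes\ell_D^{\,1-n}, \tag{3.1.1}$$
which commutes with extension of scalars and with isomorphisms of algebras. See [Kaz], and [EFK, Theorem 1.1] for the split case.

Fix a norm on the line $\ell_D$, the same for all $L$. The square root of the absolute value of (3.1.1) allows one to integrate $p_+^*\phi$ along $p_-$, for any half-density $\phi$. This defines the Hecke operator $T_D^L$ on functions on $Y$. It commutes with $G$, so it is the convolution with the $K$-invariant measure
$$\phi\mapsto (T_D^L\phi)(y_0).$$
We regard this measure as an element $\mu_D^L\in\mathcal M$. By (1.3), it makes no difference for what follows whether one uses this measure or its image under inversion.

**(3.2) The main theorems.** The first two statements include the two conjectures of [Kaz].

**(3.2.1) Theorem.** *The product $*_L$ on $\mathcal M$ is independent of $L$.*

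**(3.2.2) Theorem.** *For every finite étale divisor $D\subset\mathbb P^1\setminus M$, the measure $\mu_D^L$ is independent of $L$.*

Let $\sigma$ be an irreducible smooth representation of $G$. Choose small compact open subgroups $H$ normalized by $K$. The space $\sigma^{KH}$ is finite-dimensional, and it is zero or a simple module over a subalgebra of the commutative algebra $(\mathcal M,*_L)$. Hence $\dim\sigma^K\le1$. Let $e$ be the projector onto $\sigma^K$. The *spherical function*
$$\varphi_\sigma(z)=\operatorname{tr}(e\,\sigma(z)\,e)$$
is a locally constant function on $X$, and $\varphi_\sigma(1)=\dim\sigma^K$.

Suppose that $E$ is étale. Say that irreducible representations $\sigma$ of $L_E^\times/F^\times$ and $\sigma'$ of $L_E'^\times/F^\times$ *match* if their characters agree at regular semisimple elements with the same reduced characteristic polynomial. The algebras $L_E$ and $L'_E$ have the same index. So the signs in the Jacquet–Langlands correspondence [DKV] [Ba] cancel, and corresponding essentially square-integrable representations match.

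**(3.2.3) Theorem.** *If $\sigma$ and $\sigma'$ match, then $\varphi_\sigma=\varphi_{\sigma'}$ on $X$. In particular, they have the same Hecke eigenvalues $\int\varphi_\sigma\,d\mu_D^L$.*

For square-integrable representations in characteristic 0, the equality at the point $1\in X$ is the equality of multiplicities proved by Beuzart-Plessis [BP].

All three theorems will be deduced from the following one.

**(3.2.4) Theorem.** *For every $d\ge1$, the image of the measure $dA=|\omega_V|$ under the map*
$$L[t]_{\le d}\to B,\qquad A\mapsto\operatorname{Nrd}(w-A(t)),$$
*is independent of $L$.*

## § 4. Comparison of volumes and the proofs of the main theorems.

**(4.1) Proof of Theorem 3.2.4.** The complement of $V_L^\circ$ in $V_L$ has measure zero. Each nonempty fibre of $V_L^\circ\to J^\circ$ is a $K$-torsor, of volume $v_n$ by (1.1.1). For $f\in B^\circ$ and $\beta\in\operatorname{Br}F$ put
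$$J_f^\beta=\{\xi\in J_f:\ \operatorname{ob}(\xi)=\beta\}.$$
The $F$-points of $\Theta_f$ have measure zero. So by (2.2.1) and (A.2), the image of $dA$ has density
$$f\longmapsto v_n\int_{J_f^{[L]}}|\omega_f| \tag{4.1.1}$$
with respect to $|\omega_B|$. We show that this number is independent of $L$ for every $f\in B^\circ$.

The classes $[L]$ and $[L']$ generate the same subgroup of $\mathbb Q/\mathbb Z$. So $[L']=a[L]$ for some $a$ prime to $n$. We may take $a$ odd: this is automatic if $n$ is even, and otherwise we may replace $a$ by $a+n$.

Let $\kappa$ be the canonical class of $C_f$. It has degree $2g-2$, and $\operatorname{ob}(\kappa)=0$. Hence
$$\xi\longmapsto a\,\xi-\frac{a-1}{2}\,\kappa$$
preserves the degree $g-1$ and maps $J_f^{[L]}$ into $J_f^{[L']}$. By symmetry, these two sets are both empty or both nonempty.

In the second case, choose $\xi\in J_f^{[L]}$ and $\xi'\in J_f^{[L']}$. Translation by $\xi'-\xi$ is a bijection from the first set onto the second. By (2.3.1) it preserves $|\omega_f|$. ∎

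In characteristic 0 the density can be written without reference to any algebra. Recall that the *index* of a curve is the least positive degree of a divisor defined over $F$.

**(4.1.2) Proposition.** *Let $\operatorname{char}F=0$. If $C_f$ has index $n$, then (4.1.1) equals $v_n$ times the volume of the group of degree 0 line bundles on $C_f$ defined over $F$, taken with respect to the invariant form corresponding to $\omega_f$. Otherwise (4.1.1) vanishes.*

*Proof:* Let $i$ be the index. It divides $n$. Let $r$ be the period, that is, the least positive degree of an $F$-point of the Picard scheme. We use the theorems of Roquette and Lichtenbaum [Li]: the image $N$ of $\operatorname{ob}$ is cyclic of order $i$; the period $r$ divides $g-1$; and either $i=r$, or $i=2r$ and $(g-1)/r$ is odd.

If $i<n$, then $[L]\notin N$. Let $i=n$, so that $[L]$ generates $N$. Let $N_0\subset N$ be the image of the points of degree 0. The degree identifies $N/N_0$ with $r\mathbb Z/i\mathbb Z$. This group has order at most 2 and is generated by $g-1$. So $[L]$ corresponds to $g-1$, and $J_f^{[L]}$ is nonempty. It is then a torsor under the group in the statement. ∎

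**(4.2) Proof of Theorem 3.2.1.** Take $d=1$. For $x,y\in L$ put
$$A(x,y)=t^2-(t-x)(t-y)=(x+y)t-xy,$$
and let $f_{x,y}\in B$ be its reduced characteristic polynomial. Then
$$f_{x,y}(t,t^2)=\chi_x\chi_y,\qquad \operatorname{inv}\bigl((\tau-x)(\tau-y)\bigr)=[f_{x,y}(t,t^2-m(t))]. \tag{4.2.1}$$
The second formula holds because $t^2-m-A(x,y)$ is the remainder of $(t-x)(t-y)$ modulo $m$. By (1.3.2), the theorem follows for all $E$ at once from the next statement.

**(4.2.2) Proposition.** *For all $P,Q\in\Xi$, the image of $\nu_P\times\nu_Q$ under $(x,y)\mapsto f_{x,y}$ is independent of $L$.*

*Proof:* The polynomials $\chi_x$ and $\chi_y$ are coprime for almost all $(x,y)$. By (1.2.2) with $k=1$, on this set the map $(x,y)\mapsto A(x,y)$ is a local isomorphism with Jacobian $\pm\operatorname{Res}(\chi_x,\chi_y)$. Its fibre over $A$ is in bijection with the set of ordered factorizations $f_A(t,t^2)=PQ$ into coprime monic polynomials of degree $n$. So for every Borel function $\phi\ge0$,
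$$\int_{L^2}\phi(\chi_x,\chi_y,f_{x,y})\,dx\,dy=\int_{V_L}\ \sum_{PQ=f_A(t,t^2)}\frac{\phi(P,Q,f_A)}{|\operatorname{Res}(P,Q)|}\ dA. \tag{4.2.3}$$
The integrand on the right is a function of $f_A$ whose definition does not involve $L$. By Theorem 3.2.4, both sides are independent of $L$.

Let $\rho$ be the image of $dx$ in $\Xi$. By (1.3.1) it is a Radon measure of full support. Taking $\phi$ independent of its last argument, we see that $\rho\times\rho$, and hence $\rho$, is independent of $L$.

For a continuous function $\psi$ on $B$ put
$$I_L(P,Q)=\iint\psi(f_{x,y})\,d\nu_P(x)\,d\nu_Q(y).$$
The pullback of $I_L$ to $L^2$ is an average of a continuous function over $K\times K$, so it is continuous. Since $\chi\times\chi$ is a proper surjection, $I_L$ is continuous. By (4.2.3), $I_L=I_{L'}$ almost everywhere for $\rho\times\rho$. Therefore $I_L=I_{L'}$ everywhere. ∎

Finally, the product of arbitrary measures $\mu,\mu'\in\mathcal M$ is $\iint\delta_P*_L\delta_Q\,d\mu(P)\,d\mu'(Q)$. This completes the proof of Theorem 3.2.1.

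**(4.3) Proof of Theorem 3.2.2.** If $n$ does not divide $\deg D$, the correspondence has no $F$-points and $\mu_D^L=0$. If $D=0$, then $\mu_D^L=\delta_1$. So let $\deg D=kn$ with $k\ge1$.

Choose the coordinate $t$ so that $\infty\notin M\cup D$. Let $m$ and $P_D$ be the monic equations of $M$ and $D$. We trivialize $\mathcal O(1)=\mathcal O(\infty)$ along $M$ by the section 1. Another trivialization would translate $\mu_D^L$ by an element of $E^\times$ independent of $L$, which is harmless by (1.3).

Let $P$ be a separable monic polynomial of degree $kn$, prime to $m$. Let $\mathbf Z_P$ be the variety of monic polynomials $u$ of degree $k$ over $L$ with $\operatorname{Nrd}u=P$. By (1.2.1) it is smooth and $Z_P$ is compact. Let $\eta_P$ be the form on $\mathbf Z_P$ obtained by dividing the product of the forms $\omega_L$ by the standard form on the space of monic polynomials. Let $\lambda_P^L\in\mathcal M$ be the image of $|\eta_P|$ under
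$$u\longmapsto\operatorname{inv}(u(\tau)^{-1}).$$

**(4.3.1) Lemma.** *We have $\mu_D^L=c_D\,\lambda^L_{P_D}$, where the constant $c_D>0$ is independent of $L$.*

*Proof:* Write $P=P_D$. For $u\in\mathbf Z_P$, left multiplication by $u$ is an inclusion $L\otimes\mathcal O\to L\otimes\mathcal O(k\infty)$. Its cokernel is killed by $P$, and it is a modification of the required type. The compatible framing of the target is $u(\tau)^{-1}$.

Conversely, take a family of modifications of $y_0$ with $\mathcal E_+$ in $\mathbf Y_k$. The inclusion is an isomorphism at $\infty$. So there is a unique identification $\mathcal E_+\simeq L\otimes\mathcal O(k\infty)$ under which it is given by a monic polynomial. Thus $\mathbf Z_P$ is the open part of the fibre $p_-^{-1}(y_0)$ lying over $\mathbf Y_k$. It contains all the $F$-points of the fibre.

We claim that every invertible function on $\mathbf Z_P$ over $\bar F$ is constant. Let $t_1,\dots,t_{kn}$ be the roots of $P$. A point of the fibre $(\mathbb P^{n-1})^{kn}$ is a collection of lines $\langle v_j\rangle$, and $\mathcal E_+$ is generated by $\mathcal O^n$ and the polar parts $v_j/(t-t_j)$. We have $\mathcal E_+\simeq\mathcal O(k)^n$ exactly when no nonzero section $\sum a_jv_j/(t-t_j)$ vanishes to order $k+1$ at $\infty$. This means that the $kn\times kn$ determinant $\Delta(v)$ with columns
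$$(v_j,\ t_jv_j,\ \dots,\ t_j^{k-1}v_j)$$
is nonzero. By (A.3) it suffices to show that $\Delta$ is irreducible.

The polynomial $\Delta$ is linear in each $v_j$. So a nontrivial factorization would divide the indices $j$ into two nonempty groups, with one factor depending on each group. If all the $v_j$ are standard basis vectors, the Vandermonde formula shows that $\Delta\neq0$ exactly when each basis vector occurs $k$ times. Choose such an assignment in which some two indices $i,j$ from different groups receive different vectors. Exchanging these two vectors gives a second assignment with $\Delta\neq0$. Both factors are nonzero on both assignments. So $\Delta$ remains nonzero if we make the change at $i$ alone. But then some basis vector occurs $k+1$ times, a contradiction. This proves the claim.

Now trivialize both copies of $\mathcal K_{\mathrm{Bun}}$ in (3.1.1) by $\omega_Y$. We get a nowhere vanishing section $\Omega$ of $\mathcal K_{\mathbf Z_P}^{\otimes2}\otimes\ell_D^{\,1-n}$, which does not depend on the scaling of $\omega_Y$. By definition,
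$$(T_D^L\phi)(y_0)=\int_{Z_P}\phi(u(\tau)^{-1})\,|\Omega|^{1/2}.$$
By the claim, $\Omega=\eta_P^2\otimes\gamma$ for a constant $\gamma\in\ell_D^{\,1-n}$. An isomorphism $L\otimes\bar F\simeq L'\otimes\bar F$ carries $\Omega$ and $\eta_P$ to the corresponding objects for $L'$. So $\gamma$ is independent of $L$, and we take $c_D=|\gamma|^{1/2}$. ∎

**(4.3.2) Lemma.** *The image of the measure $du$ on $\mathcal P_k$ under the almost everywhere defined map $u\mapsto(\operatorname{Nrd}u,\ \operatorname{inv}(u(\tau)^{-1}))$ is independent of $L$.*

*Proof:* For $k=1$ this is the image of $\rho$ under $P\mapsto(P,[P(m_1-t)])$, and $\rho$ is independent of $L$ by (4.2).

Let $k\ge2$. Write
$$u=r_0+r_1t+mh,\qquad r_0,r_1\in L,\quad h\in\mathcal P_{k-2},$$
so that $du=dr_0\,dr_1\,dh$. For any $y\in L$ we have
$$u\cdot(t-y)=c+st+mH,\qquad H\in\mathcal P_{k-1}, \tag{4.3.3}$$
where
$$c=-r_0y-m_0r_1,\qquad s=r_0+r_1(m_1-y).$$
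If $r_1\ne0$, there is a unique $y$ with $s=0$, and for this $y$ we have $c=-r_1m(y)$. Put $P=\operatorname{Nrd}u$ and $Q=\chi_y$.

Let $\mathcal U\subset\mathcal P_k$ be the open set on which $r_1\neq0$, $\operatorname{Res}(Q,m)\ne0$ and $\operatorname{Res}(P,Q)\ne0$. These algebraic conditions hold for generic scalar coefficients, so $\mathcal U$ has full measure. On $\mathcal U$ we have $u(\tau)^{-1}=(\tau-y)c^{-1}$, and hence $\operatorname{inv}(u(\tau)^{-1})=Q$. So we must find the joint distribution of $P$ and $Q$.

By (1.2.2)(b), the map $(u,y)\mapsto(c,s,H)$ has Jacobian $\pm\operatorname{Res}(P,Q)$. The map $(u,y)\mapsto(u,s)$ has Jacobian $\pm(\operatorname{Nrd}r_1)^n$. Restricting to $s=0$, we get on $\mathcal U$
$$dc\,dH=|\operatorname{Res}(P,Q)|\,|\operatorname{Nrd}r_1|^{-n}\,du .$$
Next put $A=-c^{-1}H\in L[t]_{\le k-1}$. The map $(c,H)\mapsto A$ is a bijection onto the polynomials of degree exactly $k-1$, and
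$$dA=|\operatorname{Nrd}c|^{-n(k+1)}\,dc\,dH .$$
Since $|\operatorname{Nrd}c|=|\operatorname{Nrd}r_1|\,|\operatorname{Res}(Q,m)|$, it follows that
$$du=\frac{|\operatorname{Nrd}c|^{n(k+2)}}{|\operatorname{Res}(Q,m)|^n\,|\operatorname{Res}(P,Q)|}\ dA. \tag{4.3.4}$$

Take $d=k-1$. For $f\in B$ put $\tilde f=m^nf(t,1/m)$, and let $\theta(f)$ be the coefficient of $t^{n(k+1)}$ in $\tilde f$. Then $\tilde f_A=\operatorname{Nrd}(1-mA)$. Since $u\cdot(t-y)=c\,(1-mA)$, we have
$$\theta(f_A)=(\operatorname{Nrd}c)^{-1},\qquad \tilde f_A=\theta(f_A)\,PQ .$$

Conversely, let $A$ have degree $k-1$, and let $\tilde f_A=\theta(f_A)PQ$ with $P,Q$ coprime and monic, of degrees $kn$ and $n$. By (1.2.2)(a) there is a unique factorization $c+mH=u\cdot(t-y)$ with $\chi_y=Q$. It has $s=0$. The equality $c=-r_1m(y)$ then shows that $r_1\ne0$ and $m(y)\neq0$, so $u\in\mathcal U$. Thus the fibre of $u\mapsto A$ is in bijection with the set of these factorizations of $\tilde f_A$.

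By (4.3.4), for every Borel function $\phi\ge0$,
$$\int_{\mathcal U}\phi(P,Q)\,du=\int_{V_L}|\theta(f_A)|^{-n(k+2)}\sum_{\tilde f_A=\theta(f_A)PQ}\frac{\phi(P,Q)}{|\operatorname{Res}(Q,m)|^n\,|\operatorname{Res}(P,Q)|}\ dA .$$
The integrand on the right is a function of $f_A$ whose definition does not involve $L$. Theorem 3.2.4 finishes the proof. ∎

We can now prove Theorem 3.2.2. Let $\psi$ be a locally constant function on $X$. By (1.2.1) and (A.2), the function $P\mapsto\lambda_P^L(\psi)$ is locally constant on the open set of separable polynomials prime to $m$. By (4.3.2) and (A.2), it agrees almost everywhere with $P\mapsto\lambda_P^{L'}(\psi)$. So the two functions agree at every point of this set, and in particular at $P_D$. It remains to apply (4.3.1). ∎

**(4.4) Proof of Theorem 3.2.3.** Take $d=1$, and identify $z=z_0+z_1\tau$ with $A=z_0+z_1t$. Then $\operatorname{inv}(z)=[f_A(t,0)]$, and the reduced characteristic polynomial of $z$ over $E$ is $f_A(\tau,w)$. The element $N(z)=N_{E/F}\operatorname{Nrd}z$ equals $N_{E/F}f_A(\tau,0)$.

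A Haar measure $dz$ on $G$ is the image of $|N(z)|^{-n}dA$, restricted to the set where $N(z)$ has valuation in $\{0,\dots,2n-1\}$. All these data are functions of $f_A$. So by Theorem 3.2.4, the joint distribution of the double coset and the characteristic polynomial of $z$, with respect to this restricted measure, is independent of $L$. In particular, so is the image $\zeta$ of $dz$ in $X$. The measure $\zeta$ has full support.

The character $\operatorname{ch}_\sigma$ is a locally integrable function, by [HC] in characteristic 0 and by [Le] in positive characteristic. Let $\psi$ be a locally constant function on $X$ with compact support. Computing the trace of $\sigma(\psi\circ\operatorname{inv})$ in two ways gives
$$\int_X\psi\,\varphi_\sigma\,d\zeta=\int_G\psi(\operatorname{inv}z)\operatorname{ch}_\sigma(z)\,dz .$$
Almost every $z$ is regular semisimple. On such elements, $\operatorname{ch}_\sigma$ and $\operatorname{ch}_{\sigma'}$ are given by one and the same function of the characteristic polynomial. So the right side is the same for $\sigma$ and $\sigma'$. Since $\varphi_\sigma$ and $\varphi_{\sigma'}$ are locally constant, they are equal. The statement about eigenvalues follows from Theorem 3.2.2. ∎

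## Appendix. Volume forms over a local field.

**(A.1) Measures.** A volume form $\omega$ on a smooth $F$-variety $\mathbf S$ defines a measure $|\omega|$ on $S$, normalized so that the ring of integers of $F$ has volume 1. The $F$-points of a subvariety of smaller dimension have measure zero. For this and for (A.2), see [Ig, Ch. 7].

**(A.2) Integration along fibres.** Let $p:\mathbf S\to\mathbf T$ be a smooth morphism of smooth varieties with nowhere vanishing volume forms $\omega_S,\omega_T$. The quotient $\omega_S/\omega_T$ is a volume form on each fibre. For a Borel function $\phi\ge0$ we have
$$\int_S\phi\,|\omega_S|=\int_T\Bigl(\int_{p^{-1}(b)}\phi\,|\omega_S/\omega_T|\Bigr)|\omega_T|(b).$$
If $\phi$ is locally constant with compact support, the inner integral is locally constant in $b$. For étale $p$, the inner integral is the sum over the fibre of $\phi$ divided by the absolute value of the Jacobian.

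**(A.3) Lemma.** *Let $\mathbf S$ be a smooth connected projective variety over $\bar F$, and let $\Theta\subset\mathbf S$ be empty or an irreducible hypersurface. Then every invertible function on $\mathbf S\setminus\Theta$ is constant.*

*Proof:* The divisor of such a function is a multiple of $\Theta$. So the function or its inverse is regular on all of $\mathbf S$. ∎

## References

[Ba] A.I. Badulescu, Correspondance de Jacquet–Langlands pour les corps locaux de caractéristique non nulle, *Ann. Sci. ENS* **35** (2002), 695–747.

[Be] A. Beauville, Jacobiennes des courbes spectrales et systèmes hamiltoniens complètement intégrables, *Acta Math.* **164** (1990), 211–235.

[BNR] A. Beauville, M.S. Narasimhan, S. Ramanan, Spectral curves and the generalised theta divisor, *J. reine angew. Math.* **398** (1989), 169–179.

[BP] R. Beuzart-Plessis, On distinguished square-integrable representations for Galois pairs and a conjecture of Prasad, *Invent. Math.* **214** (2018), 437–521.

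[BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, Néron Models, Springer-Verlag, 1990.

[BK] A. Braverman, D. Kazhdan, Square-integrable representations and Hecke eigenvalues over a local non-archimedean field, preprint arXiv:2610.17317.

[COW] F. Carocci, G. Orecchia, D. Wyss, BPS invariants from $p$-adic integrals, *Compositio Math.* **160** (2024).

[DKV] P. Deligne, D. Kazhdan, M.-F. Vignéras, Représentations des algèbres centrales simples $p$-adiques, in: Représentations des groupes réductifs sur un corps local, Hermann, 1984, 33–117.

[EFK] P. Etingof, E. Frenkel, D. Kazhdan, Hecke operators and analytic Langlands correspondence for curves over local fields, *Duke Math. J.* **172** (2023), 2015–2071.

[GWZ] M. Groechenig, D. Wyss, P. Ziegler, Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration, *Invent. Math.* **221** (2020), 505–596.

[HC] Harish-Chandra, Admissible Invariant Distributions on Reductive $p$-adic Groups, Amer. Math. Soc., 1999.

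[Ig] J. Igusa, An Introduction to the Theory of Local Zeta Functions, Amer. Math. Soc., 2000.

[Kaz] D. Kazhdan, A conjecture on the action of Hecke operators, preprint arXiv:2606.23240.

[Le] B. Lemaire, Intégrabilité locale des caractères tordus de $GL_n(D)$, *J. reine angew. Math.* **566** (2004), 1–39.

[Li] S. Lichtenbaum, Duality theorems for curves over $p$-adic fields, *Invent. Math.* **7** (1969), 120–136.

[Or] O. Ore, Theory of non-commutative polynomials, *Ann. Math.* **34** (1933), 480–508.

[Re] I. Reiner, Maximal Orders, Academic Press, 1975.
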